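# M Theory Fivebrane and the Full Meson Matrix of SQCD

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Four-dimensional SQCD can be realized on a web of branes [1,2], and the web lifts to a fivebrane in M theory [3–6]. For $SU(N_c)$ with $N_f$ flavors and a massive adjoint, Hori, Ooguri and Oz showed that the fivebrane gives the eigenvalues of the meson matrix $M$ required by the Affleck-Dine-Seiberg superpotential [4,7]. The other directions of the moduli space were accounted for by counting compact spheres in the fivebrane. The comparison has since been extended to polynomial adjoint superpotentials [8,9] and to theories of class S [10–12]. As far as I know, in these works the curve is compared with flavor-invariant data, such as the characteristic polynomial of $M$. In [12] the remaining components of $M$ are supplied by a three-dimensional theory at a puncture.

In this paper I reconstruct the whole meson matrix from the fivebrane. Let $M_j$ be the upper left $j\times j$ corner of $M$. I show that its eigenvalues are the positions of the fivebrane just beyond the $j$-th D6 brane. Each sphere carries one further ${\bf C}^*$ coordinate, and an explicit recursion then gives every entry of $M$. This holds for all $N_c$ and $N_f$, with each D6 brane bent along its own polynomial curve. In the theory of [4,7], with arbitrary quark masses, every fivebrane comes from a vacuum, and these data are coordinates on a dense open set of the meson vevs on each branch. For D6 branes in general position the correspondence gives the complete moduli space, baryons included, as a finite union of tori.

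The eigenvalues of the corners form the Gelfand-Zeitlin system of Kostant and Wallach [13], whose generic fibers on the space of all matrices are tori. Its relation to Nahm's equations is due to Bielawski and Pidstrygach [14]. For coincident D6 branes and generic spectra, my recursion is the familiar one for that system. What is new is the match between the quantum vacuum equations, which force degenerate spectra, and holomorphic curves. Flavor branes at different angles were studied by Aharony and Hanany [15], who found that the superpotential depends on the order of the branes, and through Nahm's equations in [16].

## 2 Geometric Engineering with Curved D6 Branes

### 2.1 Web of Branes

Write $N=N_c\ge2$, $n=N_f\ge1$, $v=x^4+ix^5$ and $w=x^8+ix^9$. Suspend $N$ D4 branes between an NS brane at $w=0$ on the left and an NS′ brane at $v=0$ on the right. Between them place $n$ D6 branes at $x^6=x_1<\dots<x_n$. The $j$-th one extends along $x^7$ and along the curve
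$$D_j:\quad f_j\equiv v-p_j(w)=0, \tag{1}$$
where $p_j=V_j'$ is any polynomial and $V_j(0)=0$.

On the D4 branes, $v$ and $w$ are adjoint fields with superpotential
$$\int dx^6\,{\rm tr}\,vD_6w-\sum_j\tilde Q_j\,f_j(v,w)\,Q_j\big|_{x^6=x_j}. \tag{2}$$
The field $v$ is a Lagrange multiplier. It makes $w$ jump by $Q_j\tilde Q_j$ at $x_j$, as in [17], so that $w=\sum_{i\le j}Q_i\tilde Q_i$ to the right of the $j$-th D6 brane. This matrix has the same nonzero eigenvalues as $M_j$, where $M_{ik}=\tilde Q_iQ_k$. Averaging $p_j(w)$ across the jump gives
$$W_{tree}=\sum_{j=1}^n\big[{\rm tr}\,V_j(M_j)-{\rm tr}\,V_j(M_{j-1})\big]. \tag{3}$$
This classical argument motivates (3). From now on the field theory is defined as SQCD with this superpotential.

For straight branes, $p_j=m_j+\kappa_jw$, it becomes
$$W_{tree}=\sum_jm_jM_{jj}+\frac12\sum_{i,k}\kappa_{\max(i,k)}M_{ik}M_{ki}, \tag{4}$$
which displays the dependence on the order noted in [15].

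The theory of [4,7] with adjoint mass $\mu$ is the case
$$p_j=m_j+\xi+w/\mu,\qquad {\rm tr}\,M=-N\mu\xi. \tag{5}$$
Here $\xi$ is an auxiliary field with superpotential $\frac12N\mu\xi^2$, whose elimination produces the term $-({\rm tr}M)^2/2N\mu$. In the coordinate $\hat v=v-\xi-w/\mu$ the D6 branes sit at $\hat v=m_j$ and the NS′ brane is the rotated one.

### 2.2 Lifting to M Theory

The D6 branes lift to the threefold $Y\subset{\bf C}^2\times({\bf CP}^1)^{n+1}$ defined by
$$t_j=f_j\,t_{j-1}\quad(j=1,\dots,n),\qquad t_0\ne0,\quad t_n\ne\infty. \tag{6}$$
The equations are read in homogeneous coordinates, and $t_j$ plays the role of $\exp[(x^6+ix^{10})/R]$ to the right of $x_j$. The space $Y$ is smooth, with charts $(t_j,1/t_{j-1},w)$. For the branes (5) it is the multi-Taub-NUT space times ${\bf C}$. Only its complex structure will be used. I write $y=t_n$.

The functions $v,w,y,1/t_0$ are constant on a compact curve. The compact curves in $Y$ are therefore the following spheres. Let $P=(v_P,w_P)$ lie on $D_i$ and $D_k$, with $i<k$, and on no $D_j$ with $i<j<k$. Then there is one sphere $C$ over $P$ running from $i$ to $k$. Each $t_j$ with $i\le j<k$ is a coordinate on $C$, and the other $t_j$ are constant. It is the lift of a D4 brane stretched between two D6 branes.

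## 3 Fivebrane Configurations

### 3.1 Boundary Conditions

A *fivebrane* is an algebraic curve $\Sigma\subset Y$, possibly reducible and with multiplicities on its spheres, which satisfies two conditions.

The first is that it has exactly two ends, each single-sheeted:
$$\begin{aligned}{\rm NS}'&:\ w\to\infty,\ v\to0,\quad y\simeq w^N,\\ {\rm NS}&:\ v\to\infty,\ w\to0,\quad y\simeq(-1)^n\lambda\,v^{n-N}.\end{aligned} \tag{7}$$
Here $\lambda=\Lambda^{3N-n}\neq0$ is the instanton factor of SQCD.

This fixes the form of the noncompact part $\Sigma_0$ by the argument of [4,5]. If one component has both ends, then $w$ has a single simple pole and is a coordinate on it. It follows that
$$vw=S\ne0,\qquad y=w^{N-n}\chi(w),\qquad \chi(0)=(-1)^n\lambda S^{n-N}, \tag{8}$$
with $\chi$ monic of degree $n$. Otherwise there are two components. One lies over $v=0$, with $y$ a polynomial of degree $N$ in $w$. The other lies over $w=0$, with $y$ a polynomial of degree $n-N$ in $v$. I call them NS′ and NS, and set $S=0$. In both cases $\Sigma_0$ projects onto the plane curve $\Gamma:\ vw=S$.

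The second condition fixes the D4 charge. Let $g_j(P)$ be the number of zeros of $t_j$ on $\Sigma$ over $P$. A sphere contributes its multiplicity if $t_j$ is a coordinate on it, and zero otherwise. Define
$$\chi_j(w)=\prod_P(w-w_P)^{g_j(P)},\qquad \rho_j=\chi_j/\chi_{j-1}. \tag{9}$$
The degree of $\rho_j$ is the linking number of the $j$-th D6 brane, which equals one in the web of section 2.1. So I require
$$\deg\chi_j=j. \tag{10}$$

### 3.2 Two Flavors

As an example, take $n=2$ and two generic straight D6 branes crossing at $(v_*,w_*)$. There is one rigid sphere. Consider $S\ne0$.

If $\Sigma$ does not contain the sphere, $y$ has one zero $w_j$ on each $D_j$, and
$$\chi_1=w-w_1,\quad \chi_2=(w-w_1)(w-w_2),\quad w_jp_j(w_j)=S,\quad w_1w_2=\lambda S^{2-N}.$$
These are the equations for a diagonal meson matrix.

If $\Sigma$ contains the sphere once, (10) puts both zeros of $y$ on $D_2$:
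$$\chi_1=w-w_*,\qquad \chi_2=\big(wp_2(w)-S\big)/\kappa_2,\qquad S^{N-1}=-\kappa_2\lambda.$$
Setting $\det(w-M_j)=\chi_j$ now gives
$$M_{11}=w_*,\quad M_{22}=-w_*-m_2/\kappa_2,\quad M_{12}M_{21}=(S-v_*w_*)/\kappa_2. \tag{11}$$
For such a matrix the derivative of (4) is $p_2(M)$, and $p_2(M)M=S$ by the Cayley-Hamilton theorem. These are the vacuum equations recalled in section 4.1. The sphere thus switches on the off-diagonal mesons, and leaves one ${\bf C}^*$ modulus.

### 3.3 General Case

Let $\gamma$ be a branch of $\Gamma$ at $P$, with equation $h_\gamma=vw-S$, $v$ or $w$. There are two branches only when $S=0$ and $P$ is the origin. Let $k_\gamma$ and $\ell_j(\gamma)$ be the orders of $y$ and $f_j$ along $\gamma$, with $\ell_j=\infty$ if $f_j$ vanishes identically. The order of $t_j$ is
$$\tau_j(\gamma)=k_\gamma-\sum_{i>j}\ell_i(\gamma). \tag{12}$$
The branch lifts to $Y$ exactly when $\tau_0\le0\le\tau_n$. We have
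$$g_j=d_j+\nu_j,\qquad d_j(P)=\sum_\gamma\max\big(0,\tau_j(\gamma)\big), \tag{13}$$
where $\nu_j(P)$ is the contribution of the spheres. Giving the spheres is the same as giving integers $\nu_j(P)\ge0$ with $\nu_0=\nu_n=0$, and with $\nu_j(P)=\nu_{j-1}(P)$ for $P\notin D_j$.

Let $\delta_j(\gamma)$ be the increase of $\max(0,\tau_j(\gamma))$ from $j-1$ to $j$, and put $\delta_j=\sum_\gamma\delta_j(\gamma)=d_j-d_{j-1}$. Then
$$0\le\delta_j(\gamma)\le\ell_j(\gamma),\qquad\sum_j\delta_j(\gamma)=k_\gamma. \tag{14}$$

The polynomials $\chi_j$ determine $\Sigma$. Indeed, $g_j-g_{j-1}$ is supported on $D_j$, which is a graph over $w$, so it is read off from $\rho_j$. Then $g_n$ and (7) determine $S$ and $y$, and (13) determines the spheres.

I call $\Sigma$ *regular* if its spheres have multiplicity one and lie over distinct points $P$ with $d_n(P)=0$. The spheres are then disjoint from each other and from $\Sigma_0$. No transversality between $\Gamma$ and the D6 branes is assumed.

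## 4 Comparison with Field Theory Results

### 4.1 Vacua

I use the known solution of SQCD with superpotential ${\rm tr}\,AM$ for a constant matrix $A$ [18–20]. The vacua are of two kinds:
$$\begin{aligned}&AM=MA=S\ne0,\quad\det M=\lambda S^{n-N},\quad B=\tilde B=0;\\ &AM=MA=S=0,\quad{\rm rank}\,M\le N,\quad{\rm rank}\,A\le n-N.\end{aligned} \tag{15}$$
Here $S$ is the gaugino condensate. Every solution of (15) occurs. In the second case the baryons obey
$$B\otimes\tilde B=T\equiv\wedge^NM-\lambda\,{\rm adj}_NA, \tag{16}$$
where ${\rm adj}_NA$ is the polynomial extension of $\det A\cdot\wedge^NA^{-1}$.

For ${\rm rank}\,A=n-N$, equation (16) is Seiberg's deformed constraint on the $N$ massless flavors. For smaller rank it is the classical constraint. If either rank bound is saturated, $B$ and $\tilde B$ each lie in a line fixed by $M$ and $A$, and (16) is their only constraint.

To include (3), write it as ${\rm tr}\,A(M-X)+W_{tree}(X)$ with auxiliary fields $A$ and $X$. By the linearity principle [21], the vacua are the solutions of (15) and (16) with $A$ given by
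$$dW_{tree}={\rm tr}\,A\,dM.$$
For $n<N$ these are precisely the critical points of $W_{ADS}+W_{tree}$. This is all the field theory input.

**Theorem.** *Let the polynomials $p_j$ be arbitrary.*

*(a) For every vacuum there is a unique fivebrane with*
$$\chi_j(w)=\det(w-M_j),\qquad j=1,\dots,n, \tag{17}$$
*and it has the same value of $S$.*

*(b) Every regular fivebrane arises in this way. If it has $K$ spheres, the meson vevs that give it form a torus $({\bf C}^*)^K$, parametrized by (24) below.*

*(c) For a regular fivebrane with $S=0$, one has $B\otimes\tilde B\ne0$ exactly when NS and NS′ are disjoint. The vacua of a smooth regular fivebrane therefore form a torus whose dimension is one less than the number of components.*

*(d) If the D6 branes are parallel, $p_j=p+m_j$, then every fivebrane arises from a vacuum. The meson vevs with a given $\Sigma_0$ form an irreducible variety, in which those with a regular fivebrane are open and dense.*

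*(e) Suppose that no $p_j$ is identically zero, and that the $D_j$ meet only transversally, two at a time, and away from $vw=0$. Then, for all but finitely many $\lambda$, the moduli space is a finite disjoint union of tori, one for each regular fivebrane.*

### 4.2 Corners of the Meson Matrix

Write
$$M_j=\begin{pmatrix}M_{j-1}&b_j\\c_j&a_j\end{pmatrix},\qquad \phi_j=A_{j-1}-p_j(M_{j-1}),\qquad A_j=p_j(M_j)+(\phi_j\oplus0),$$
starting from empty matrices at $j=0$. Differentiating (3) gives $A=A_n$. Since
$$[A_j,M_j]=\begin{pmatrix}[A_{j-1},M_{j-1}]&\phi_jb_j\\-c_j\phi_j&0\end{pmatrix},$$
the equation $[A,M]=0$ is equivalent to
$$\phi_jb_j=0,\qquad c_j\phi_j=0\qquad\text{for all }j. \tag{18}$$

Assume (18). Then $E_j={\bf C}^j$ is a module over ${\bf C}[v,w]$, with $v=A_j$ and $w=M_j$. The polynomial $f_j$ acts as $\phi_j$ on $E_{j-1}$ and as $\phi_j\oplus0$ on $E_j$. Let $E_j(P)$ be the joint generalized eigenspace at $P$. Let $b_P,c_P$ be the components of $b_j,c_j$ along $E_{j-1}(P)$.

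**Lemma 1.** *(i) $f_jE_j=f_jE_{j-1}$ as modules. (ii) If $P\notin D_j$, then $b_P=c_P=0$ and $E_j(P)=E_{j-1}(P)$. (iii) If $P\in D_j$ and $b_P=c_P=0$, then $E_j(P)=E_{j-1}(P)\oplus Z_j(\delta)$ for some $\delta\geq 0$, where*
$$Z_j(\delta)={\bf C}[v,w]/\big(f_j,(w-w_P)^\delta\big).$$

*Proof.* Both sides of (i) equal the image of $\phi_j$. The two actions agree there because $c_j\phi_j=0$.

If $P\notin D_j$, then $\phi_j$ is invertible on $E_{j-1}(P)$, and (18) gives $b_P=c_P=0$. Whenever $b_P=c_P=0$, we have $E_j=E_{j-1}(P)\oplus E'$ as modules. Here $E'$ is spanned by the last basis vector ${\bf e}_j$ and the other $E_{j-1}(P')$. By (i), $f_j$ annihilates $E'(P)$. For $P\notin D_j$ this gives $E'(P)=0$.

For $P\in D_j$, split off all summands away from $D_j$ as well. On what remains of $E'$, the matrix $w_P-M_j$ has an invertible corner of size one less. Hence $E'(P)$ has at most one Jordan block. ∎

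The Schur complement formula now reads
$$\frac{\det(w-M_j)}{\det(w-M_{j-1})}=w-a_j-\sum_{P\in D_j}c_P(w-M_{j-1})^{-1}b_P. \tag{19}$$
For $P\in D_j$, its order at $w_P$ is $\dim E_j(P)-\dim E_{j-1}(P)$. So (17) is equivalent to $\dim E_j(P)=g_j(P)$ for all $j$ and $P$.

The next lemma is the field theory counterpart of the s-rule of [1]. Fix $P$. For a polynomial $h(v,w)$, put $q_j(h)=\dim E_j(P)/hE_j(P)$.

**Lemma 2.** *Let $\ell$ be the order of $h|_{D_j}$ at $P$, with $\ell=0$ if $P\notin D_j$. Then*
$$q_j(h)\le q_{j-1}(h)+\ell.$$
*If equality holds with $\ell$ finite, and $h$ annihilates $E_{j-1}(P)$, then $b_P=c_P=0$.*

*Proof.* By Lemma 1 we may take $P\in D_j$. Make $F=E_{j-1}\oplus{\bf C}[w]\,{\bf e}$ a module as follows. Let $w$ act on $x\in E_{j-1}$ by $wx=M_{j-1}x+(c_jx){\bf e}$, and on the second summand by multiplication. Let $f_j$ act as $\phi_j\oplus0$. These operators commute by (18).

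The map that fixes $E_{j-1}$ and sends ${\bf e}$ to ${\bf e}_j$ is a surjection of modules $F\to E_j$. Also $F/{\bf C}[w]{\bf e}=E_{j-1}$. Write $h=h_0(w)+f_jh_1$. Locally at $P$ we then have an exact sequence
$${\bf C}[w]/(h_0)\to F/hF\to E_{j-1}/hE_{j-1}\to0.$$
This proves the inequality. Equality forces the first map to be injective.

Now take $x\in E_{j-1}(P)$. Since $hx=0$ in $E_{j-1}$, in $F$ we have $hx=\psi(w){\bf e}$, where
$$\psi=c_j\,\frac{h_0(w)-h_0(M_{j-1})}{w-M_{j-1}}\,x=h_0(w)\,c_j(w-M_{j-1})^{-1}x.$$
The last step uses $h_0(M_{j-1})x=-\phi_jh_1x$ and $c_j\phi_j=0$.

Injectivity says that $\psi/h_0$ is regular at $w_P$. It has no other pole and vanishes at infinity, so it is zero. Hence $c_jx=0$, that is, $c_P=0$. Transposing $M$ preserves the hypotheses and gives $b_P=0$. ∎

### 4.3 From Vacuum to Fivebrane

Given a vacuum, define $y$ on $\Gamma$ by
$$y=w^{N-n}\det(w-M)\quad(w\ne0),\qquad y=(-1)^n\lambda\,v^{-N}\det(v-A)\quad(v\ne0). \tag{20}$$
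For $S\ne0$ the two expressions agree by (15). For $S=0$ they are polynomials on NS′ and NS, by the rank conditions. In both cases (7) holds.

For a nonempty set $I$ of branches at $P$, let $h_I=\prod_{\gamma\in I}h_\gamma$. I claim that
$$q_j(h_I)\ge\sum_{\gamma\in I}\tau_j(\gamma). \tag{21}$$
By Lemma 2 and (12), it suffices to check $j=n$.

The module $E_n$ is annihilated by $vw-S$. At a smooth point of $\Gamma$, therefore, $q_n(h_\gamma)=\dim E_n(P)=k_\gamma$.

At the origin for $S=0$, let $\alpha$ and $\beta$ be the numbers of nonzero eigenvalues of $M$ and $A$. The orders of $y$ on NS′ and NS are $k'=N-\alpha$ and $k''=n-N-\beta$. Thus $q_n(vw)=\dim E_n(0)=k'+k''$. Counting ranks on $E_n(0)$ gives
$$N-{\rm rank}\,M=q_n(w)-k'',\qquad n-N-{\rm rank}\,A=q_n(v)-k'. \tag{22}$$
So the two remaining cases of (21) are exactly the rank conditions in (15).

At $j=0$, (21) gives $\tau_0\le0$. Hence (20) lifts to a curve $\Sigma_0\subset Y$.

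Next choose $I$ to be the set of branches with $\tau_j>0$. Then (21) shows that $\nu_j(P)=\dim E_j(P)-d_j(P)$ is nonnegative. It vanishes for $j=0$ and $j=n$. By Lemma 1 it is unchanged from $j-1$ to $j$ when $P\notin D_j$. These integers therefore define spheres, and the resulting curve satisfies (17), hence also (10). Uniqueness was shown in section 3.3. This proves (a).

### 4.4 From Fivebrane to Vacuum

Let $\Sigma$ be regular. By (19), condition (17) fixes $a_j$ through the expansion $\rho_j=w-a_j+O(1/w)$. It also requires the term labelled by $P$ in (19), including its minus sign, to be the principal part of $\rho_j$ at $w_P$. We can treat each $P$ separately.

*Points without a sphere.* Here $g_j=d_j$. I claim that any vacuum giving $\Sigma$ has $b_P=c_P=0$ at every step. This is clear if $d_{j-1}(P)=0$.

Otherwise let $I$ be the set of branches with $\tau_{j-1}>0$, on which $\ell_j$ is necessarily finite. By (21), $q_{j-1}(h_I)\ge d_{j-1}=\dim E_{j-1}(P)$, so $h_I$ annihilates $E_{j-1}(P)$. Again by (21), $q_j(h_I)\ge d_{j-1}+\sum_I\ell_j(\gamma)$. Lemma 2 now proves the claim.

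Conversely, the choice $b_P=c_P=0$ satisfies (18). It gives the right principal part, since $d_j\ge d_{j-1}$ and so $\rho_j$ has no pole at $w_P$. By Lemma 1 it leads to
$$E_n(P)=\bigoplus_{j:\,P\in D_j}Z_j(\delta_j). \tag{23}$$
By (14), this module is annihilated by $vw-S$, and
$$q_n(h_\gamma)=\sum_j\min\big(\delta_j,\ell_j(\gamma)\big)\ge k_\gamma.$$

*Points with a sphere.* Let $C$ run from $i$ to $k$ over $P$, and write $w_C=w_P$. Then $E_j(P)$ is a line for $i\le j<k$ and is zero otherwise. The only choice occurs at step $k$. There (18) is automatic, and we need
$$c_Pb_P=-{\rm Res}_{w_C}\rho_k\ne0.$$
The solutions form one copy of ${\bf C}^*$.

For any of these choices, $vw-S$ annihilates $E_n$, which means $AM=S$. The rest of (15) follows from (8) when $S\ne0$, and from (22) when $S=0$. So we have found exactly the vacua that give $\Sigma$.

To make this explicit, let $\Pi_C$ be the spectral projector of $E_i$ onto $E_i(P)$, padded with zeros. It depends only on $M_i$. By Lemma 1 it is also the projector onto $E_{k-1}(P)$. The $ii$ entry of $(w-M_i)^{-1}$ is $1/\rho_i$, and the summands away from $D_i$ do not contribute to it. Hence $(\Pi_C)_{ii}=1/\rho_i'(w_C)\ne0$.

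The solution is therefore
$$\begin{aligned}c_k&=\sum_Cu_C\,\rho_i'(w_C)\;{\bf e}_i^T\,\Pi_C,\\ b_k&=-\sum_Cu_C^{-1}\,({\rm Res}_{w_C}\rho_k)\;\Pi_C\,{\bf e}_i,\qquad u_C\in{\bf C}^*.\end{aligned} \tag{24}$$
The sums run over the spheres that end at $k$, and $i$ is the starting index of $C$. The inverse map is $u_C=(M\Pi_C)_{ki}$. This proves (b).

Under the flavor group $U(1)^n$, the coordinate $u_C$ has the charges of $M_{ki}$. These are the charges of the Wilson line on a D4 brane stretched between the two D6 branes. In M theory that modulus combines the $x^7$ position of the sphere with the period of the two-form, and this is how I interpret $u_C$.

### 4.5 Baryons

Let $\Sigma$ be regular with $S=0$. Its two noncompact components can meet only over the origin. There $\ell_j({\rm NS})$ is 0 or 1, so we can let $s$ be the largest index with $\tau_s({\rm NS})=0$. On NS, $t_s$ takes a finite nonzero value $t''$ at the origin. Let $t'$ be its value on NS′. By (6), the components meet exactly when $t'=t''$.

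Let $J$ be the set of $j>s$ with $p_j(0)=0$. It has $k''$ elements, and it is the set on which $\delta_j({\rm NS})=1$. Write $\ell_j$ for the order of $p_j$ at zero and $\delta_j'=\delta_j({\rm NS}')$, and put
$$\epsilon=\tau_s({\rm NS}')=k'-\sum_{j\in J}\ell_j.$$
From (23),
$$q_n(w)-k''=\#\{j\le s:\delta_j'>0\},\qquad q_n(v)-k'=\#\{j\in J:\delta_j'<\ell_j\}.$$
By (22), ${\rm rank}\,M=N$ exactly when $\epsilon\le0$, and ${\rm rank}\,A=n-N$ exactly when $\epsilon\ge0$. At least one rank bound is thus always saturated.

If $\epsilon\ne0$, exactly one term in (16) is nonzero, so $T\ne0$. Also $t'$ is 0 or $\infty$, so the components are disjoint.

If $\epsilon=0$, then $E_n$ splits into three kinds of summands:

- a space of dimension $\alpha$ on which $M$ is invertible and $A=0$;
- a space of dimension $\beta$ on which $A$ is invertible and $M=0$;
- for each $j\in J$, a nilpotent Jordan block $M=X$ of size $\ell_j+1$, with $A=\kappa_jX^{\ell_j}$, where $p_j=\kappa_jw^{\ell_j}+\cdots$.

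Deform the pair so that $A_\eta M_\eta=\eta$. On the first summand take $A_\eta=\eta M^{-1}$, and on the second take $M_\eta=\eta A^{-1}$. On each block take $M_\eta=X+(\eta/\kappa_j)(X^T)^{\ell_j}$ and $A_\eta=\kappa_jM_\eta^{\ell_j}$. Then
$$\wedge^NM_\eta=\eta^{N-n}\det M_\eta\;{\rm adj}_NA_\eta.$$
Since $\beta+k''=n-N$, the limit $\eta\to0$ gives
$$\wedge^NM=\frac{(-1)^{k'}\det{}'M}{\det{}'A\,\prod_J\kappa_j}\;{\rm adj}_NA,$$
where $\det'$ is the product of the nonzero eigenvalues.

On the other hand, (20) and $t_s=y/\prod_{j>s}f_j$ give
$$\frac{t'}{t''}=\frac{(-1)^{n+\alpha+\beta+k''}\det{}'M}{\lambda\,\det{}'A\,\prod_J\kappa_j}.$$
The signs agree because $n=\alpha+\beta+k'+k''$. Hence
$$B\otimes\tilde B=\Big(1-\frac{t''}{t'}\Big)\wedge^NM. \tag{25}$$

So $T\ne0$ exactly when NS and NS′ are disjoint. In that case $(B,\tilde B)$ ranges over one more ${\bf C}^*$. When they meet, it ranges over two crossing lines. This proves (c).

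### 4.6 Quantum Moduli Space: Parallel D6 Branes

Let $p_j=p+m_j$, and let $\Sigma$ be any fivebrane. All D6 curves through a point $P$ coincide. By Lemma 1(i) their common equation annihilates every $E_j(P)$, so (18) puts no condition on $b_P$ and $c_P$ when $P\in D_j$.

I show by induction that, for each $j$ with $P\in D_j$, we can arrange the Jordan blocks of $E_j(P)$ to have sizes $\delta_i$ for $i<j$, together with $\delta_j+\nu_j$. For the first such $j$ this is Lemma 1(iii).

For the inductive step, let $i$ be the preceding index with $P\in D_i$. Put $a=\delta_i+\nu_i$ and $\zeta=w-w_P$. Take $b_P$ and $c_P$ supported on the block of size $a$. Row and column operations regular at $w_P$ reduce this block and its border to
$$\begin{pmatrix}\zeta^a&\tilde b\\ \tilde c&\sigma\end{pmatrix}.$$
The Schur complement $\sigma-\tilde b\tilde c/\zeta^a$ is the function (19). The classes of $\tilde b$ and $\tilde c$ modulo $\zeta^a$ can be chosen freely, by choosing $b_P$ and $c_P$.

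Choose $\tilde c\equiv\zeta^{\delta_i}$ and $\tilde b\equiv-\zeta^{\nu_i}\rho_j$. The latter is regular at $w_P$, of order $\delta_j+\nu_j$. This choice gives the correct principal part. Once it is made at every point, (19) equals $\rho_j$.

Further row and column operations turn the two congruences into equalities, and then $\sigma=0$. Subtracting $\zeta^{\nu_i}$ times the second row from the first leaves an antidiagonal matrix. Its entries have orders $\delta_i$ and $\delta_j+\nu_j$, which completes the induction.

At the last index $\nu_j=0$, so we arrive again at (23). As in section 4.4, $M$ is a vacuum, and its fivebrane is $\Sigma$.

Now fix $\Sigma_0$. Since $A=p(M)+{\rm diag}(m_j)$, the matrix $M$ is block diagonal with respect to distinct masses, and the spectrum of each block is fixed. Let $X$ be the nilpotent part of $M$ on $E_n(P)$.

- At a smooth point of $\Gamma$, the vacuum equations say $X^\ell=0$. Here $\ell$ is the order of contact with the D6 curve, and $X^\infty$ means zero. Such matrices form the closure of one conjugacy class [22], which is irreducible.
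- At the origin for $S=0$, let $\ell$ be the order of contact with NS′. By (22) the equations say $X^{\ell+1}=0$ and ${\rm rank}\,X\le k'\le\dim\ker X^\ell$. Equivalently, ${\rm im}\,X\subset U\subset\ker X^\ell$ for some subspace $U$ of dimension $k'$. The pairs $(U,X)$ form a bundle over a Grassmannian with irreducible fiber, by the previous case.

Conjugating within each mass block, we see that the mesons with given $\Sigma_0$ form an irreducible variety. Regularity is a Zariski open condition on the characteristic polynomials of the corners of the blocks. It holds somewhere by (b), because spheres can slide along the D6 curves to generic positions. This proves (d).

Let me specialize to the theory (5). The trace condition involves only $\Sigma_0$, so the theorem applies for each $\xi$. Set $m_j=0$. For $S\ne0$, write $wp(w)-S=(w-w_+)(w-w_-)/\mu$. Then
$$y=w^{N-n}(w-w_+)^r(w-w_-)^{n-r},\qquad (N-r)w_++(N-n+r)w_-=0,$$
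which is the rotated curve of [4,7].

By (13), $M_j$ has $\max(0,j-n+r)$ eigenvalues frozen at $w_+$ and $\max(0,j-r)$ frozen at $w_-$. Its other $\min(j,r,n-r,n-j)$ eigenvalues are the positions of the spheres. These positions and the $u_C$ make up $2r(n-r)$ coordinates, the number counted in [4]. Formula (24) expresses $M$ in terms of them.

For $S=0$ and $\xi\ne0$, we have $y=(w+\mu\xi)^N$ on NS′ and $y=(-1)^n\lambda(v-\xi)^{n-N}$ on NS. The trace condition holds identically, so $\xi$ is a modulus. There are $N(n-N)$ spheres, and (25) gives
$${\rm tr}\,(B\otimes\tilde B)=(-\mu\xi)^N-\lambda\xi^{n-N}.$$
Up to signs, this is the baryon relation of [4]. The coordinates $w_C$, $u_C$, $\xi$ and the baryonic ${\bf C}^*$ parametrize the baryonic branch, of dimension $2N(n-N)+2$.

### 4.7 Quantum Moduli Space: D6 Branes in General Position

Assume the hypotheses of (e). For $S\ne0$, the condition $\tau_0\le0$ says that $\chi_n$ divides $\prod_j(wp_j(w)-S)$. There are finitely many choices for each $S$, so the pairs $(S,\chi_n)$ form a variety of dimension at most one. By (8), $\lambda$ is a function on this variety. All but finitely many of its values are therefore taken finitely often. Moreover, only finitely many $\lambda$ allow $\Gamma$ to pass through a crossing of two D6 curves.

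For $S=0$, $y$ divides $\prod_jf_j$ on each axis, which again leaves finitely many choices. Since $t''$ is proportional to $\lambda$ while $t'$ is independent of it, NS and NS′ meet for only finitely many $\lambda$.

Discard these exceptional values. At a crossing $P$ of $D_i$ and $D_k$, with $i<k$, we then have $E_k(P)=E_n(P)=0$. By Lemma 1, $E_i(P)$ is a module $Z_i(\nu)$ annihilated by $f_k$. Transversality gives $\nu\le1$. So every vacuum has a smooth regular fivebrane. There are finitely many of these, and (b) and (c) prove (e).

For generic straight branes the result is a simple rule. Each pair $i<k$ has one rigid sphere, so the spheres of $\Sigma$ form a directed graph on $\{1,\dots,n\}$. For $S\ne0$, let $o_j\in\{0,1,2\}$ be the number of zeros of $y$ on $D_j$. Condition (10) becomes
$$o_j+{\rm out}_j-{\rm in}_j=1.$$
For each such graph, each solution of (8) gives a torus whose dimension is the number of edges.

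For example, take $n=5$ and the edges $12,23,24,34,45$, so that $o=(0,0,1,2,2)$. Equation (8) reduces to
$$w_3S^{N-3}=\kappa_4\kappa_5\lambda,\qquad S=w_3p_3(w_3),$$
which has solutions for generic parameters. The corresponding branch has dimension five, while the orbits of the complexified flavor group $U(1)^5$ have dimension four. The fivebrane thus finds an exact flat direction that is not a flavor rotation.

## 5 Conclusion

The fivebrane encodes the characteristic polynomial of every corner of the meson matrix. For regular curves, one ${\bf C}^*$ coordinate per sphere completes these polynomials to the full matrix, and the separation of NS from NS′ gives the baryons. This extends the comparison of [4,7] from eigenvalues and dimensions to the vacua themselves, for all $N_c$ and $N_f$ and for arbitrary polynomial D6 curves.

The theorem relates the field theory equations (15) and (16) to algebraic curves in $Y$. I have identified $u_C$ with the two-form modulus by its charges, and have not derived this from the fivebrane action. For D6 branes that are neither parallel nor in general position, I have not determined which nonregular curves occur. Some restriction is needed, since section 4.7 shows that an isolated rigid sphere cannot be wrapped twice. Finally, all the quantities compared here are holomorphic, so the result says nothing about the Kähler metric.
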